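\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\title[Recognisability without translational FLC]{\bf Recognisability for hierarchical patterns without translational finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
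\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sub}{\sigma}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
Walton has shown that, in a substitutional pattern space of translational finite local complexity (FLC), any two pre-images of a pattern are translates. We study what survives without translational FLC, never assuming minimality. In the plane, his theorem holds unchanged for pattern spaces that have FLC only up to isometry. In higher dimensions, for tilings, Delone sets and other return discrete patterns, it holds on each tube about a certain subspace. We then remove the complexity condition altogether, for stone inflations with finitely many prototiles up to isometry. Here we prove that substitution is injective if and only if there are no periodic tilings, provided that the tiles have finitely many orientations, or are planar, or are polyhedral. Some such proviso is necessary: we construct a primitive self-similar substitution of a single tile in \(\R^3\), of FLC up to isometry, that is aperiodic but not recognisable. This settles a problem left open by Holton, Radin and Sadun.
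\end{abstract}

\maketitle

\section{Introduction}

A substitution builds a tiling from the top down, by inflating tiles and cutting them into tiles of the original size. Recognisability asks whether this hierarchy can be recovered from the bottom up. The question is best understood for tilings, such as Penrose's, in which tiles meet in finitely many ways up to translation. This property, translational finite local complexity (FLC), fails for very simple rules. The triangles of the pinwheel tiling \cite{Rad94} point in infinitely many directions. In the tilings of Kenyon \cite{Ken92} and of Frank and Robinson \cite{FR08} there are finitely many tiles up to translation, but they meet with infinitely many offsets along `fault lines'.

The subject begins with Moss\'e's theorem \cite{Mos92,Mos96} for primitive symbolic substitutions, since extended to non-primitive ones \cite{BKM09,BPR23}. For primitive stone inflations of translational FLC, Solomyak \cite{Sol98} proved that aperiodicity is equivalent to injectivity of substitution, and Cortez and Solomyak \cite{CS11} treated the admissible non-primitive case. The most general result for translational FLC is due to Walton \cite[Theorem 5.2]{Wal25}. It applies to any compact Hausdorff space of patterns with a surjective and locally defined `inflate, replace' map \(\sub\), and says that \(\sub U=\sub V\) forces \(V\) to be a translate of \(U\). He singles out FLC as an important restriction, and asks about extensions beyond it.

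Much less is known there. Holton, Radin and Sadun \cite[Theorem 2]{HRS05} proved recognisability for primitive self-similar substitutions of FLC up to rigid motion, when the translates of a non-periodic tiling are dense in the rotation invariant tiling space. They left open the case, arising in dimensions \(d\geq3\), where the relative orientations of tiles form an infinite but non-dense group of rotations. For tilings with fault lines we know of no general theorem, and recognisability is taken as a hypothesis in, for example, the spectral theory of Lee and Solomyak \cite{LS19}.

Throughout, \(E=\R^d\), \(K\) is a closed subgroup of \(O(d)\), and \(G=E\rtimes K\). The inflation \(L\) is any expansive linear map normalising \(K\). This includes arbitrary expansions when \(K\) is trivial, and expansive similarities when \(K=O(d)\). We use Walton's pattern spaces, except that nearby patterns may differ on a large ball by a small element of \(G\), rather than only by a small translation. Compactness then expresses FLC up to \(G\). Precise definitions are in Section \ref{sec:spaces}.

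\begin{customthm}{\ref{thm:A}}
Let \(\Omega\) be a compact Hausdorff \(L\)-sub \(G\)-pattern space, and let \(U,V\in\Omega\) satisfy \(\sub U=\sub V\).
\begin{enumerate}
\item If \(K\) is finite or \(d\leq2\), then \(V=U+x\) for some \(x\in E\).
\item For any \(K\) and \(d\), if \(\Omega\) is return discrete then there is a subspace \(W\leqslant E\), depending only on \(\sub U\), with the following property. On each tube \(W+B_R\), the pattern \(U\) is invariant under a lattice of \(W\), and \(V\) agrees with \(U+w_R\) for some \(w_R\in W\).
\end{enumerate}
\end{customthm}

For trivial \(K\), part (1) is Walton's theorem, which we do not assume. For \(d=2\) it extends that theorem to pinwheel-type patterns with no further hypothesis. Our second result makes no assumption on how tiles meet.

\begin{customthm}{\ref{thm:B}}
Let \(\sub\) be a stone inflation with finitely many prototiles up to \(G\), and let \(\Omega\) be a closed, translation invariant set of tilings with \(\sub\Omega=\Omega\). Then \(\sub\) is injective on \(\Omega\) if and only if \(\Omega\) is repulsive. Suppose further that
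\[
\text{\(K\) is finite, or \(d\leq2\), or the tiles are polyhedral.}
\]
Then \(\sub\) is injective on \(\Omega\) if and only if \(\Omega\) contains no periodic tiling. More precisely, any \(P\in\Omega\) whose translational orbit closure contains no periodic tiling has a unique pre-image in \(\Omega\).
\end{customthm}

Here `repulsive' means that no patch has a period that is very short relative to its size (Definition \ref{def:repulsive}). Its equivalence with recognisability was observed in \cite{HRS05} for primitive substitutions of FLC up to rigid motion. Already for trivial \(K\), Theorem \ref{thm:B} shows that FLC can be deleted from Solomyak's theorem in every dimension; see Corollary \ref{cor:primitive}.

One would like to have Theorems \ref{thm:A}(1) and \ref{thm:B} without any case distinction. This is impossible.

\begin{customthm}{\ref{thm:C}}
There is a primitive stone inflation in \(\R^3\), with \(L=10I\) and a single connected prototile up to rigid motion, whose tiling space has FLC up to rigid motion and contains no periodic tiling, but on which substitution is not injective.
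\end{customthm}

This answers the problem from \cite{HRS05} in the negative. Holton, Radin and Sadun expected this outcome: they report a non-invertible \emph{pseudo}-substitution in \(\R^3\) with relative orientations dense in \(SO(2)\), and state that the case of true substitutions remains open. The example also shows that \(w_R\) in Theorem \ref{thm:A}(2) must be allowed to depend on \(R\). Likewise, the last sentence of Theorem \ref{thm:B} cannot be improved to cover every non-periodic \(P\), even for translates of rectangles in the plane (Example \ref{exp:fault}).

Two restrictions remain. Without FLC up to \(G\) we treat stone inflations only, rather than general patterns. And when \(d\geq3\) and \(K\) is infinite, we do not know whether return discreteness is needed in Theorem \ref{thm:A}(2).

\subsection{Organisation of paper}

Section \ref{sec:spaces} fixes the setting. Section \ref{sec:eventual} develops our main tool, the isometries that become symmetries of a patch after enough substitutions. We show that the small ones are translations, and that they force periodicity on tubes. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}, which are independent of each other. Section \ref{sec:examples} contains the counterexamples.

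\section{Substitutional pattern spaces}\label{sec:spaces}

\subsection{Isometries and patterns}

Choose \(\lambda>1\) smaller than the modulus of every eigenvalue of \(L\). We replace the standard norm \(|\cdot|_0\) by the Euclidean norm \(|x|^2\coloneqq\sum_{n\geq0}\lambda^{2n}|L^{-n}x|_0^2\). It is \(K\)-invariant, because \(L\) normalises \(K\), and \(|Lx|\geq\lambda|x|\). Open balls are denoted \(B(x,r)\) and \(B_r\coloneqq B(0,r)\). A \textbf{domain} is a non-empty bounded open set. A \textbf{lattice of} a subspace is a discrete subgroup spanning it. We identify vectors with translations.

For an affine map \(g\), let \(\dot g\) be its linear part. For \(g,h\in G\), put
\[
\alpha(g)\coloneqq LgL^{-1},\qquad \|g\|\coloneqq\|\dot g-I\|_{\mathrm{op}}+|g(0)|,\qquad [g,h]\coloneqq g^{-1}h^{-1}gh .
\]
Direct calculation gives \(\|g^{-1}\|=\|g\|\), \(\|gh\|\leq\|g\|+\|h\|\) and
\begin{equation}\label{eq:comm}
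\|[g,h]\|\leq2\|g\|\,\|h\| .
\end{equation}
Also \(\|\alpha(k)\|=\|k\|\) for \(k\in K\), since \(k\) and \(\alpha(k)\) are orthogonal maps with the same eigenvalues.

Let \(A\) be a set of labels with a (possibly trivial) action of \(K\). A \textbf{pattern} is a function \(P\colon E\to A\), written \(x\mapsto P[x]\). The group \(G\) acts by \((gP)[gx]\coloneqq\dot g\cdot P[x]\), and a \textbf{copy} of an object is its image under an element of \(G\). A vector \(v\) is a \textbf{period of \(P\) on} \(D\subseteq E\) if \(P+v=P\) on \(D\), that is, \(P[x-v]=P[x]\) for all \(x\in D\). The periods on \(E\) form a group \(\cK_P\), and \(P\) is \textbf{periodic} if \(\cK_P\neq\{0\}\).

\begin{definition}
The \textbf{local topology} on \(A^E\) has as a neighbourhood base at \(Q\) the sets
\[
\mathcal O_R(Q)\coloneqq\{P\mid P=gQ\text{ on }B_R\text{ for some }g\in G\text{ with }\|g\|<1/R\},\qquad R\geq1 .
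\]
A \textbf{\(G\)-pattern space} is a non-empty closed \(G\)-invariant subset of \(A^E\). A \(G\)-invariant set \(\Omega\) is \textbf{return discrete} if there are \(R,\epsilon>0\) such that, for \(P\in\Omega\), the only \(g\in G\) with \(\|g\|<\epsilon\) and \(gP=P\) on \(B_R\) is the identity.
\end{definition}

The local topology is first countable, so compact pattern spaces are sequentially compact.

\subsection{Substitutions}

\begin{definition}
A \textbf{substitution} on a \(G\)-invariant set of patterns \(\Omega\) is a map \(\sub\colon\Omega\to\Omega\) such that \(\sub(gP)=\alpha(g)\sub P\) for all \(g\in G\) and such that, for some \(c\geq0\), the label \((\sub P)[0]\) depends only on the restriction of \(P\) to the closed ball of radius \(c\) about \(0\). A \(G\)-pattern space equipped with a surjective substitution is \textbf{\(L\)-sub}. A \textbf{hierarchy} for \(P\) is a sequence \((P_n)_{n\geq0}\) in \(\Omega\) with \(P_0=P\) and \(\sub P_{n+1}=P_n\).
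\end{definition}

For trivial \(K\) these are the expansive \(L\)-sub pattern spaces of \cite{Wal25}.

We may always reduce to \(c=0\) by collaring. Take \(\kappa\geq 0\) with \(\kappa/\lambda+c\leq\kappa\), and relabel each point \(x\) by the restriction of \(P-x\) to the closed ball of radius \(\kappa\) about \(0\). This is a \(G\)-equivariant homeomorphism onto its image, which affects none of our hypotheses or conclusions, and the new label of \(P\) at \(0\) determines that of \(\sub P\). So from now on we assume that
\begin{equation}\label{eq:stone}
P=Q\text{ on }D\quad\Longrightarrow\quad\sub P=\sub Q\text{ on }LD .
\end{equation}

\subsection{Tilings and stone inflations}\label{sec:tilings}

Fix a set of \textbf{tiles} on which \(G\) acts with finitely many orbits and finite stabilisers, topologised as a finite union of quotients of \(G\). Each tile \(t\) has a support, depending equivariantly on \(t\), which is a non-empty compact set equal to the closure of its interior \(t^\circ\). So tiles may carry colours or markings, and need not be connected. They are \textbf{polyhedral} if their supports are finite unions of convex polytopes. Two tiles \textbf{overlap} if their interiors meet. A \textbf{tiling} is a set of pairwise non-overlapping tiles covering \(E\); it is automatically locally finite.

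Let \(\X\) be the set of all tilings. We say that \(P_n\to P\) in \(\X\) if each \(a\in P\) is a limit of tiles \(a_n\in P_n\). This is the standard compact metrisable topology (see \cite{RW92}), in which different tiles may move independently. It agrees with the local topology on spaces of FLC up to \(G\), but is coarser in general.

A tiling defines a pattern by \(P[x]\coloneqq\{t-x\mid x\in t\in P\}\). Tiles have inradii bounded below and stabilisers of bounded order. Hence, for each \(r\), there is some \(\epsilon>0\) such that
\begin{equation}\label{eq:tile}
\text{if \(t\) meets \(B_r\) and \(0<\|g\|<\epsilon\), then \(t\) and \(gt\) are distinct and overlap.}
\end{equation}
In particular, \(\X\) is return discrete.

A \textbf{stone inflation} assigns to each tile \(t\) a finite set \(\sub(t)\) of non-overlapping tiles whose union is the image under \(L\) of the support of \(t\), with \(\sub(gt)=\alpha(g)\sub(t)\). It induces a continuous substitution on \(\X\) satisfying \eqref{eq:stone}. The sets \(\sub^n(t)\) are \textbf{supertiles}, and \(\sub\) is \textbf{primitive} if, for some \(n\), every \(\sub^n(t)\) contains a copy of every tile. The \textbf{tiling space} \(\Omega_\sub\) of a primitive \(\sub\) is the closure of the set of tilings whose finite subsets all lie in supertiles. By the usual diagonal argument, \(\sub\Omega_\sub=\Omega_\sub\).

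\section{Eventual symmetries}\label{sec:eventual}

In this section \(\Omega\) is either a compact \(L\)-sub \(G\)-pattern space, or the space \(\X\) with a stone inflation.

\begin{definition}
For \(P,Q\in\Omega\), write \(P\approx_nQ\) \textbf{on} \(D\) if \(\sub^nP=\sub^nQ\) on \(L^nD\), and \(P\approx Q\) on \(D\) if this holds for some \(n\). Put
\[
H_n(P,D)\coloneqq\{g\in G\mid gP\approx_nP\text{ on }D\},\qquad \Pi_n(P,D)\coloneqq H_n(P,D)\cap E .
\]
Their unions over \(n\) are the sets \(H(P,D)\) of \textbf{eventual symmetries} and \(\Pi(P,D)\) of \textbf{eventual periods}. For a domain \(D\), the \textbf{slip space} is
\[
W(P,D)\coloneqq\bigcap_{\epsilon>0}\spn\bigl(\Pi(P,D)\cap B_\epsilon\bigr).
\]
\end{definition}

By \eqref{eq:stone}, the equivalence relations \(\approx_n\) and the sets \(H_n\) increase with \(n\). Note that \(\Pi_n(P,D)\) is the set of periods on \(D\) of the function \(x\mapsto(\sub^nP)[L^nx]\). The following are immediate, and will often be used without comment.
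\begin{enumerate}
\item[(E1)] If \(g,h\in H_n(P,D)\), then \(g^{-1}\in H_n(P,g^{-1}D)\) and \(gh\in H_n(P,D\cap gD)\).
\item[(E2)] \(H_n(gP,gD)=gH_n(P,D)g^{-1}\) and \(H_n(\sub P,LD)=\alpha(H_{n+1}(P,D))\).
\item[(E3)] If \(P\approx_nQ\) on \(D\cup g^{-1}D\), then \(g\in H_n(P,D)\) if and only if \(g\in H_n(Q,D)\).
\end{enumerate}

The spans defining \(W(P,D)\) are constant for small \(\epsilon\). So \(W(P,D)\) contains all sufficiently short eventual periods, and has bases consisting of arbitrarily short ones. It decreases as \(D\) grows. We have \(W(P,D)=W(Q,D)\) if \(P\approx Q\) on a neighbourhood of \(\overline D\), and
\begin{equation}\label{eq:W}
W(gP,gD)=\dot g\,W(P,D),\qquad W(\sub P,LD)=L\,W(P,D).
\end{equation}

\subsection{Periods on tubes}

We start with a lemma in the spirit of Fine and Wilf \cite{FW65}. Its first part is essentially \cite[Lemmas 3 and 5]{HRS05}. It holds for any norm on \(E\), and so at any scale.

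\begin{lemma}\label{lem:FW}
Let \(f\) be a function on \(E\) and \(0<\eta\leq1/(4d)\). Suppose that a subspace \(W\) has a basis in \(B_\eta\) consisting of periods of \(f\) on \(B_1\), and let \(\Gamma\) be the lattice it generates.
\begin{enumerate}
\item If \(x,y\in B_{1/2}\) and \(x-y\in\Gamma\), then \(f(x)=f(y)\).
\item Let \(X=W+Y\) with \(Y\subseteq B_\eta\). If \(v\in B_{1/4}\) is a period of \(f\) on \(X\cap B_{(d+1)\eta}\), then it is a period of \(f\) on \(X\cap B_{1/4}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Rounding coordinates along the segment from \(x\) to \(y\) gives a path in \(x+\Gamma\) from \(x\) to \(y\), whose steps are basis vectors up to sign, and which stays within \(d\eta\) of the segment. It lies in \(B_1\), so \(f\) is constant along it. This proves (1).

For (2) we may assume \((d+1)\eta<1/4\). Each \(x\in X\cap B_{1/4}\) is congruent modulo \(\Gamma\) to some \(y\in X\cap B_{(d+1)\eta}\). By (1), \(f(x-v)=f(y-v)=f(y)=f(x)\).
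\end{proof}

\begin{lemma}\label{lem:tube}
Let \(U\) be a pattern and \(W\) a subspace. Suppose that, for each \(\eta>0\) and all sufficiently large \(n\), the space \(W\) has a basis in \(L^nB_\eta\) consisting of periods of \(U\) on \(L^nB_1\). Let \(R>0\). Then, for all sufficiently large \(n\), every period \(v\in L^nB_{1/4}\) of \(U\) on \(L^nB_1\) is a period of \(U\) on \(W+B_R\). In particular, \(U\) is invariant on \(W+B_R\) under a lattice of \(W\).
\end{lemma}

\begin{proof}
Fix \(\eta\leq1/(4d)\) with \(LB_{(d+1)\eta}\subseteq B_{1/4}\), and put \(X=W+B_R\). Let \(n\) be so large that \(B_R\subseteq L^nB_\eta\) and the hypothesis holds from \(n\) onwards. Suppose that \(v\in L^nB_{1/4}\) is a period of \(U\) on \(X\cap L^mB_{1/4}\) for some \(m\geq n\). This set contains \(X\cap L^{m+1}B_{(d+1)\eta}\). By Lemma \ref{lem:FW}(2), for the norm \(|L^{-m-1}\cdot|\), the vector \(v\) is a period on \(X\cap L^{m+1}B_{1/4}\). The result follows by induction on \(m\).
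\end{proof}

\subsection{Recurrent patches}

\begin{definition}
A \textbf{patch} is a pair \((P,D)\) with \(P\in\Omega\) and \(D\) a domain. We say that \((Q,D)\) \textbf{occurs below} \((P,D')\) if there are \(m\geq1\) and \(g\in G\) with \(gD\subseteq L^mD'\) and \(\sub^mP=gQ\) on \(gD\). The affine contraction \(\psi=L^{-m}g\), which maps \(D\) into \(D'\), is the associated \textbf{zoom}. A patch \((Q,D)\) is \textbf{recurrent} if it occurs below \((Q,D')\) for every domain \(D'\subseteq D\).
\end{definition}

Occurring below is transitive. Let \(\psi\) be a zoom as above and \(D_0\) a domain with \(\overline{D_0}\subset D\). By (E2) and (E3) there is some \(\epsilon>0\), independent of \(n\), such that
\begin{equation}\label{eq:zoom}
h\in H_n(P,D')\text{ and }\|h\|<\epsilon\quad\Longrightarrow\quad\psi^{-1}h\psi\in H_n(Q,D_0).
\end{equation}
In particular, \(\dim W(P,D')\leq\dim W(Q,D_0)\).

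There is a finite list of \textbf{basic patches} \((Q_i,D_i)\) such that every sufficiently large ball, in every pattern of \(\Omega\), contains a copy of one of them. For a compact pattern space, cover it by finitely many sets \(\mathcal O_3(Q_i)\) and take \(D_i=B_1\). For \(\X\), take one tile \(t_i\) from each orbit that appears in a tiling, a tiling \(Q_i\ni t_i\), and \(D_i=t_i^\circ\).

\begin{lemma}\label{lem:recurrent}
Below every patch there occurs a recurrent basic patch.
\end{lemma}

\begin{proof}
By expansivity, the set \(S(p)\) of basic patches occurring below a patch \(p\) is non-empty. By transitivity, \(q\in S(p)\) implies \(S(q)\subseteq S(p)\). Choose \(q\in S(p)\) with \(S(q)\) minimal, so that \(S(q')=S(q)\) for all \(q'\in S(q)\). Let \((Q,D)\in S(q)\), and let \(D'\subseteq D\) be a domain. Some basic patch \(q'\) occurs below \((Q,D')\), and then \(q'\in S(q)\). So \((Q,D)\in S(q')\), and \((Q,D)\) occurs below \((Q,D')\).
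\end{proof}

\subsection{Small eventual symmetries are translations}

The next proof uses shrinking commutators, as in the classical theorems of Bieberbach and Zassenhaus. Since eventual symmetries do not form a group, each commutator loses part of the domain. We use a zoom to restore it.

\begin{proposition}\label{prop:translations}
Suppose that \(\Omega\) is return discrete. For every patch \((P,D')\), all elements of \(H(P,D')\) sufficiently close to the identity are translations.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:recurrent} and \eqref{eq:zoom}, it suffices to prove this for \(H\coloneqq H(Q,D_0)\), where \((Q,D)\) is recurrent and \(D_0\) is a ball with \(\overline{D_0}\subset D\). Write \(H_n\coloneqq H_n(Q,D_0)\).

For \(g\in G\), let \(X_g\) be the affine map \(x\mapsto gx-x\). There is some \(\epsilon_0>0\) such that the vector space
\[
\cN\coloneqq\spn\{X_g\mid g\in H,\ \|g\|<\epsilon\}
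\]
is the same for all \(0<\epsilon\leq\epsilon_0\). Let \(Z\leqslant E\) be the sum of the images of the linear parts of the elements of \(\cN\). We must show that \(Z=\{0\}\).

\emph{Step 1: \(\cN\) contains the constant maps with values in \(Z\).} Let \(\psi\) be a zoom of \((Q,D)\) below \((Q,D_1)\), for a ball \(D_1\subseteq D_0\). Since \(X_{\psi^{-1}g\psi}=\dot\psi^{-1}X_g\psi\), it follows from \eqref{eq:zoom} that the injective linear map \(X\mapsto\dot\psi^{-1}X\psi\) preserves \(\cN\). Hence so does its inverse, and \(\dot\psi Z=Z\).

Let \(x_0\in\overline{D_1}\) be the fixed point of \(\psi\), and write \(X\in\cN\) as \(X(x)=M(x-x_0)+b\). Then \(\cN\) contains the maps
\[
x\mapsto\dot\psi^nM\dot\psi^{-n}(x-x_0)+\dot\psi^nb,\qquad n\geq0 .
\]
Conjugation by \(\dot\psi\) permutes the compact set \(K\), so it generates a relatively compact group of automorphisms of \(\spn K\), a space containing \(M\). Thus \(\dot\psi^nM\dot\psi^{-n}\to M\) along some sequence \(n\to\infty\), whilst \(\dot\psi^nb\to0\). It follows that \(\cN\) contains \(X-b\), and so the constant \(b=X(x_0)\). As \(D_1\) varies, the points \(x_0\) are dense in \(D_0\). So \(\cN\) contains every constant in the image of \(M\), as claimed.

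\emph{Step 2: centralisers.} Let \(G_Z\) be the group of \(z\in G\) with \(X_z(E)\subseteq Z\). It is normalised by the zooms of Step 1. Elements of \(H\) with \(\|g\|<\epsilon_0\) induce translations of \(E/Z\), so their commutators lie in \(G_Z\).

Suppose that \(X_{g_1},\dots,X_{g_r}\) span \(\cN\), and that \(z\in G\) commutes with every \(g_i\). This says that \(\dot zX=Xz\) for each \(X=X_{g_i}\), and so for all \(X\in\cN\). By Step 1, \(\dot z\) fixes \(Z\) pointwise. For \(k\in K\), the image and kernel of \(k-I\) are orthogonal. We deduce:
\begin{enumerate}
\item[(a)] if \(\im(\dot z-I)\subseteq Z\), then \(z\) is a translation;
\item[(b)] if \(z\in G_Z\), then \(z\) is the identity.
\end{enumerate}
Indeed, in (b), \(z\) is translation by a vector of \(Z\) that is fixed by each \(\dot g_i\), and so orthogonal to \(Z\).

\emph{Step 3: shrinking commutators.} Suppose that \(Z\neq\{0\}\). Fix a ball \(D_1\) with \(\overline{D_1}\subset D_0\), a zoom \(\psi\) as in Step 1, and \(C\) with \(\|\psi^{-1}g\psi\|\leq C\|g\|\) for all \(g\in G\). Put \(g*h\coloneqq\psi^{-1}[g,h]\psi\). By (E1), \eqref{eq:comm} and \eqref{eq:zoom}, there is some positive \(\epsilon\leq\min\{\epsilon_0,1/(4C)\}\) such that, for all \(n\),
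\[
g,h\in H_n\text{ and }\|g\|,\|h\|<\epsilon\quad\Longrightarrow\quad g*h\in H_n\cap G_Z\text{ and }\|g*h\|\leq\|h\|/2 .
\]
Choose \(g_1,\dots,g_r\in H\) as in Step 2, with \(\|g_i\|<\epsilon\), and \(n\) such that they all lie in \(H_n\). Let \(\Sigma\) be the set of \(z\in H_n\cap G_Z\) with \(0<\|z\|<\epsilon\).

Some \(g_j\) is not a translation, so by (a) some \(g_i*g_j\) lies in \(\Sigma\). By (b), for each \(z\in\Sigma\) some \(g_i*z\) lies in \(\Sigma\). So the identity is not isolated in \(H_n\). This contradicts return discreteness, applied to a translate of \(\sub^NQ\), where \(N\geq n\) is such that \(L^ND_0\) contains a sufficiently large ball.
\end{proof}

\section{Recognisability for FLC up to isometry}\label{sec:A}

\begin{theorem}\label{thm:A}
Let \(\Omega\) be a compact Hausdorff \(L\)-sub \(G\)-pattern space, and let \(U,V\in\Omega\) satisfy \(\sub U=\sub V\).
\begin{enumerate}
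\item If \(K\) is finite or \(d\leq2\), then \(V=U+x\) for some \(x\in E\).
\item For any \(K\) and \(d\), if \(\Omega\) is return discrete then there is a subspace \(W\leqslant E\), depending only on \(\sub U\), with the following property. On each tube \(W+B_R\), the pattern \(U\) is invariant under a lattice of \(W\), and \(V\) agrees with \(U+w_R\) for some \(w_R\in W\).
\end{enumerate}
\end{theorem}

As in \cite[Proposition 5.3]{Wal25}, the first part determines the fibres of substitution.

\begin{corollary}
Let \(P=\sub U\). In case (1), \(\#\sub^{-1}(P)=[\cK_P:L\cK_U]\), so non-periodic patterns have unique pre-images. In case (2), \(P\) has a unique pre-image unless there is a non-zero subspace \(W'\) such that \(P\) is invariant on each tube \(W'+B_R\) under some lattice of \(W'\).
\end{corollary}

\begin{proof}
We have \(\sub(U+x)=P\) exactly when \(Lx\in\cK_P\), and \(U+x=U+y\) exactly when \(x-y\in\cK_U\). This gives the formula. In case (2), if \(W=\{0\}\) then \(V=U\), and otherwise we may take \(W'=LW\).
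\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Compactness makes the constants of Section \ref{sec:eventual} uniform.

\begin{lemma}\label{lem:uniform}
There is some \(\epsilon>0\), and for each \(\eta>0\) some \(m\in\N\), such that for all \(P\in\Omega\):
\begin{enumerate}
\item \(\Pi(P,B_3)\cap B_\epsilon\subseteq W(P,B_1)\);
\item some subspace between \(W(P,B_3)\) and \(W(P,B_1)\) has a basis in \(\Pi_m(P,B_1)\cap B_\eta\);
\item if \(\Omega\) is return discrete, every \(g\in H(P,B_3)\) with \(\|g\|<\epsilon\) is a translation.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover \(\Omega\) by finitely many sets \(\mathcal O_4(Q_i)\). Suppose that \(P=hQ_i\) on \(B_4\) with \(\|h\|<1/4\), so that \(B_1\subseteq hB_2\subseteq B_3\). For \(\|g\|<1\), we have \(g\in H_n(P,hB_2)\) if and only if \(h^{-1}gh\in H_n(Q_i,B_2)\). Moreover, \(\|h^{-1}gh\|\leq2\|g\|\) and \(W(P,hB_2)=\dot hW(Q_i,B_2)\). Now apply the definition of the slip space, and Proposition \ref{prop:translations}, to the finitely many patches \((Q_i,B_2)\).
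\end{proof}

Fix hierarchies \((U_n)\) and \((V_n)\) for \(U\) and \(V\). Let \(W\) be the value of \(W(U,B_R)\) for all large \(R\). By \eqref{eq:W} it depends only on \(\sub U\), so \(V\) gives the same subspace. Put \(W_n\coloneqq L^{-n}W\). Since \(W(U_n,D)=L^{-n}W(U,L^nD)\), there is some \(n_0\) such that, for every domain \(D\),
\begin{equation}\label{eq:Wn}
W(U_n,D)\supseteq W_n,\quad\text{with equality if \(D\supseteq B_1\) and \(n\geq n_0\).}
\end{equation}
By Lemma \ref{lem:uniform}(2), for each \(\eta\) and all large \(n\), the space \(W_n\) has a basis in \(\Pi_n(U_n,B_1)\cap B_\eta\). This is the hypothesis of Lemma \ref{lem:tube}. So on each tube \(W+B_R\) the pattern \(U\), and likewise \(V\), is invariant under a lattice of \(W\).

The next lemma is a form of the pigeonhole argument on two levels of a hierarchy used in \cite{Sol98,Wal25}.

\begin{lemma}\label{lem:pigeon}
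There are an infinite set \(J\subseteq\N\) and elements \(g_j\in H(U_j,B_4)\), for \(j\in J\), such that \(\|g_j\|\to0\) and \(V=\alpha^j(g_j)U\) on \(L^jB_4\).
\end{lemma}

\begin{proof}
Let \(0<\delta<1\). The sequence \((U_n,V_n)\) has a convergent subsequence. So there are arbitrarily large \(i<j\), and \(a,b\in G\) with \(\|a\|,\|b\|<\delta\), such that \(U_j=aU_i\) and \(V_j=bV_i\) on \(B_6\). Since \(j\geq i+1\), we have \(\sub^jU_i=\sub^jV_i\). Therefore, with \(g_j\coloneqq ba^{-1}\),
\[
V_j=bV_i\approx_jbU_i=g_jU_j\quad\text{on }B_4 .
\]
This says that \(V=\alpha^j(g_j)U\) on \(L^jB_4\). As \(V_j\approx_{j+1}U_j\) on \(E\), it also gives \(g_j\in H(U_j,B_4)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
By Lemma \ref{lem:uniform} and \eqref{eq:Wn}, \(g_j\) is a translation in \(W_j\) for large \(j\in J\). So \(V\) agrees on arbitrarily large balls about \(0\) with patterns \(U'=U+w\), where \(w\in W\).

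Let \(X=W+B_R\), and let \(\Gamma\) and \(\Gamma'\) be lattices of \(W\) consisting of periods on \(X\) of \(U\) and of \(V\), respectively. Take a bounded \(F\subseteq X\) with \(F+\Gamma=F+\Gamma'=X\). Choose \(U'\) agreeing with \(V\) on \(F\), and on \(F-v\) for each \(v\) in a basis of \(\Gamma'\). For such \(v\), the set \(\{x\in X\mid U'[x-v]\neq U'[x]\}\) is \(\Gamma\)-invariant and misses \(F\), so is empty. Thus \(U'\) and \(V\) are both \(\Gamma'\)-invariant on \(X\). They agree on \(F\), and hence on \(X\).
\end{proof}

We turn to part (1). If \(K\) is finite, then replacing it by the trivial group does not change the topology. So we assume from now on that \(K\) is trivial or \(d=2\).

\begin{lemma}\label{lem:global}
Under this assumption, \(\cK_U\cap W\) spans \(W\).
\end{lemma}

\begin{proof}
There is nothing to prove if \(W=\{0\}\), and if \(W=E\) then each tube is all of \(E\). So suppose that \(K\) is trivial, or that \(d=2\) and \(\dim W=1\).

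For \(P\in\Omega\), let \(\cL(P)\) be the set of restrictions to \(B_4\) of the copies of \(P\). As in \cite[Section 3]{Wal25}, there are only finitely many such sets. To see this, cover \(\Omega\) by finitely many sets \(\mathcal O_6(Q_i)\), and let \(I(P)\) be the set of \(i\) for which some copy of \(P\) agrees with \(Q_i\) on \(B_5\). Then \(\cL(P)\) consists of the restrictions of the patterns \(hQ_i\) with \(i\in I(P)\) and \(\|h\|<1/6\). This also shows that all of \(\cL(P)\) is obtained from copies \(gP\) with \(g\) in a bounded set.

Choose \(p\) such that \(\cL(U_n)=\cL(U_p)\) for infinitely many \(n\). There is then some \(r\) such that, for all these \(n\) and all \(x\in E\),
\[
U_n=fU_p\text{ on }B(x,4),\quad\text{for some }f=f_{n,x}\in G\text{ with }|f^{-1}x|\leq r .
\]
Enlarge \(r\) so that \(W(U_p,B_{r+2})=W_p\). Choose \(m\), and a basis of \(W_p\) whose vectors \(v\) satisfy \(\pm v\in\Pi_m(U_p,B_{r+1})\) and \(|v|<\min\{\epsilon,1/4\}\), with \(\epsilon\) from Lemma \ref{lem:uniform}. Enlarge \(m\) so that Lemma \ref{lem:uniform}(2) holds for \(\eta=1/24\), and fix one of the above \(n\) with \(n\geq m,n_0\). For each basis vector \(v\) and all \(x\in E\),
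\begin{equation}\label{eq:transport}
\pm\dot f_{n,x}v\in\Pi_m(U_n,B(x,1)).
\end{equation}

If \(K\) is trivial, then \(v\in\Pi_m(U_n,E)\), so \(L^nv\in\cK_U\). Moreover \(v\in W_n\), by Lemma \ref{lem:uniform}(1) and \eqref{eq:Wn}. So the vectors \(L^nv\) form a basis of \(W\), as required.

Now let \(d=2\) and \(\dim W=1\). Take \(u\in W_n\) with \(|u|=|v|\), and let \(Y\) be the set of \(x\) with \(u\in\Pi_m(U_n,B(x,1/4))\). By \eqref{eq:Wn} there are two kinds of point \(x\).

If \(W(U_n,B(x,3))=W_n\), then \(\dot fW_p\subseteq\dot fW(U_p,B(f^{-1}x,3))=W_n\). So \(u=\pm\dot fv\), and \(x\in Y\) by \eqref{eq:transport}. This applies to \(x=0\). Otherwise \(W(U_n,B(x,3))=E\), and \(E\) has a basis in \(\Pi_m(U_n,B(x,1))\cap B_{1/24}\). If such an \(x\) is within \(1/8\) of a point of \(Y\), then \(u\in\Pi_m(U_n,B(x,1/8))\), and so \(x\in Y\) by Lemma \ref{lem:FW}(2).

Thus \(Y\) is non-empty and contains its \(1/8\)-neighbourhood. So \(Y=E\), and \(L^nu\in\cK_U\cap W\).
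\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Let \(h_j\coloneqq\alpha^j(g_j)\) for \(j\in J\), so that \(h_jU\to V\) and \(\dot h_j\to I\). It suffices to show that, after composing on the right with periods of \(U\), infinitely many \(h_j\) lie in a bounded set. For then a subsequence converges to a translation \(x\), so \(h_jU\to U+x\), and \(V=U+x\) since \(\Omega\) is Hausdorff.

If \(W=E\), this follows from Lemma \ref{lem:global}. It also follows from that lemma if infinitely many \(g_j\) are translations, since then \(h_j\in W\) for all large such \(j\), by Lemma \ref{lem:uniform}(1). So we may suppose that \(d=2\), that \(W\neq E\), and that every \(g_j\) is a non-trivial rotation about some point. For large \(j\), \eqref{eq:Wn} gives
\[
\dot g_jW_j=W(g_jU_j,g_jB_2)=W(U_j,g_jB_2)=W_j .
\]
A small non-trivial rotation preserves no line, so \(W=\{0\}\).

Shrinking \(J\), we may assume that \(J\subseteq[n_0,\infty)\) and that \(U_j=a_jQ\) on \(B_6\), for some \(Q\in\Omega\) and \(\|a_j\|<1/2\). Put \(\gamma_k\coloneqq a_k^{-1}g_ka_k\). For large \(k\in J\) we have \(\gamma_k\in H(Q,B_3)\). Hence, for fixed \(j\in J\) and large \(k\), the rotations
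\[
r_{j,k}\coloneqq\alpha^j(a_j\gamma_ka_j^{-1})
\]
lie in \(H(U,L^{n_0}B_2)\), and they tend to the identity as \(k\to\infty\). For fixed \(i,j\) and \(k,l\to\infty\), the commutators \([r_{i,k},r_{j,l}]\) are therefore translations that lie in \(\Pi(U,L^{n_0}B_1)\) and tend to \(0\). As \(W(U,L^{n_0}B_1)=\{0\}\), they are eventually trivial, so \(r_{i,k}\) and \(r_{j,l}\) have the same centre.

Taking \(i=j\) shows that, for large \(k\), the \(\gamma_k\) have a common centre \(c\). Taking \(i\neq j\) then shows that \(L^ja_jc\) does not depend on \(j\). For large \(j\) this point is the centre of \(h_j=r_{j,j}\), so the \(h_j\) are bounded.
\end{proof}

\section{Recognisability without FLC}\label{sec:B}

In this section \(\sub\) is a stone inflation, and sets of tilings carry the topology of \(\X\).

\begin{definition}\label{def:repulsive}
A translation invariant set \(\Omega\subseteq\X\) is \textbf{repulsive} if there is some \(\epsilon>0\) such that, for all \(P\in\Omega\) and \(n\geq0\), no non-zero \(v\in L^nB_\epsilon\) is a period of \(P\) on \(L^nB_1\).
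\end{definition}

Clearly a repulsive set contains no periodic tiling.

\begin{theorem}\label{thm:B}
Let \(\Omega\subseteq\X\) be closed and translation invariant, with \(\sub\Omega=\Omega\). Then \(\sub\) is injective on \(\Omega\) if and only if \(\Omega\) is repulsive. Suppose further that
\begin{equation}\label{eq:cases}
\text{\(K\) is finite, or \(d\leq2\), or the tiles are polyhedral.}
\end{equation}
Then \(\sub\) is injective on \(\Omega\) if and only if \(\Omega\) contains no periodic tiling. More precisely, any \(P\in\Omega\) whose translational orbit closure contains no periodic tiling has a unique pre-image in \(\Omega\).
\end{theorem}

In the primitive case it is enough to inspect one tiling.

\begin{corollary}\label{cor:primitive}
Let \(\sub\) be a primitive stone inflation satisfying \eqref{eq:cases}. If \(\Omega_\sub\) contains a non-periodic tiling, then \(\sub\colon\Omega_\sub\to\Omega_\sub\) is a homeomorphism.
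\end{corollary}

\begin{proof}
Suppose that some \(P\in\Omega_\sub\) has a period \(v\neq0\). By surjectivity and primitivity, \(P\) contains a copy of every supertile. So every element of \(\Omega_\sub\) is a limit of copies of \(P\), and has a period of length \(|v|\), contrary to hypothesis. Hence Theorem \ref{thm:B} applies.
\end{proof}

\subsection{Loose tiles}

We only consider tiles that belong to some tiling. If \(t\in P\) and \(D\) is a domain with \(\overline D\subset t^\circ\), then \(W(P,D)\) does not depend on \(P\), and we denote it by \(W(t,D)\).

\begin{definition}
A tile \(t\) is \textbf{loose} if \(W(t,D)\neq\{0\}\) for some such \(D\). It is \textbf{recurrent} if the patch \((P,t^\circ)\) is. Tiles \(a\) and \(b\) are \textbf{\(n\)-compatible} if any two overlapping tiles of \(\sub^n(a)\) and \(\sub^n(b)\) are equal, and \textbf{compatible} if this holds for some \(n\).
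\end{definition}

For \(a\in P\) and \(b\in P'\), being \(n\)-compatible is equivalent to \(P\approx_nP'\) on \(a^\circ\cap b^\circ\). It is preserved on moving both tiles by the same element of \(G\).

By Lemma \ref{lem:recurrent} and \eqref{eq:zoom}, if \(a\) is loose then some \(\sub^m(a)\) contains a loose recurrent tile. If \(t\) is recurrent, then \(W(t,D)\) is independent of \(D\), and we denote it by \(W(t)\). Indeed, its dimension is independent of \(D\) by \eqref{eq:zoom}, and \(W(t,D\cup D')\) is contained in both \(W(t,D)\) and \(W(t,D')\).

\begin{lemma}\label{lem:overlap}
Let \(a\in P\) overlap a tile \(b\), and let \(D\) be a ball with \(\overline D\subset a^\circ\cap b^\circ\). Suppose that \(\|\gamma_n\|\to0\) and that \(a\) is compatible with each \(\gamma_nb\). Then, for all large \(m\) and \(n\), the isometry \(\gamma_m\gamma_n^{-1}\) is a translation in \(\Pi(P,D)\).
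\end{lemma}

\begin{proof}
Take a tiling \(P'\ni b\). For large \(n\), we have \(\gamma_nP'\approx P\) on a fixed neighbourhood of \(\overline D\). So \(\gamma_m\gamma_n^{-1}P\approx\gamma_mP'\approx P\) on \(D\) for large \(m\) and \(n\). Apply Proposition \ref{prop:translations}.
\end{proof}

In \cite[Lemmas 7 and 8]{HRS05}, recognisability is deduced from there being finitely many ways to cover a tile compatibly. Without FLC there is a new difficulty, as tiles may overlap in arbitrarily thin slivers. We exclude these by passing to a limit tiling, whose overlaps already cover the tile.

\begin{proposition}\label{prop:loose}
Let \(U\neq V\) in \(\Omega\) satisfy \(\sub U=\sub V\), and let \((U_n)\) be a hierarchy for \(U\). Then there is a loose tile with a copy in \(U_n\) for infinitely many \(n\).
\end{proposition}

\begin{proof}
Take distinct overlapping tiles \(s\in U\) and \(s'\in V\). Translating, we may assume that \(0\) is interior to both. Let \((V_n)\) be a hierarchy for \(V\), and let \(s_n\in U_n\) and \(s_n'\in V_n\) be the tiles with \(s\in\sub^n(s_n)\) and \(s'\in\sub^n(s_n')\). Both have \(0\) in their interiors. They are \((n+1)\)-compatible, but not \(n\)-compatible. Hence no two of the pairs \((s_n,s_n')\) are copies of each other.

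Pass to a subsequence along which \(V_n\to V_\infty\) and \(s_n=g_na\), for a fixed tile \(a\) and \(\|g_n\|\to0\). Suppose that \(a\) is not loose. Let \(b\) be one of the finitely many tiles of \(V_\infty\) overlapping \(a\). Then \(g_n\gamma_nb\in V_n\) for some \(\gamma_n\) tending to the identity, and \(a\) is \((n+1)\)-compatible with \(\gamma_nb\). By Lemma \ref{lem:overlap}, and since \(a\) is not loose, \(\gamma_n\) is eventually constant, and so eventually the identity.

Thus, for large \(n\), we have \(g_nb\in V_n\) for all of these \(b\). These tiles cover \(s_n\), so \(s_n'\) is one of them. Then \((s_n,s_n')=g_n(a,b)\), with finitely many possibilities for \(b\), a contradiction.
\end{proof}

\begin{proposition}\label{prop:repulsive}
Substitution is injective on \(\Omega\) if and only if \(\Omega\) is repulsive.
\end{proposition}

\begin{proof}
If \(\sub\) is not injective, then some tiling of \(\Omega\) has a loose tile. Substituting and translating, we find \(P\in\Omega\) with \(W(P,B_1)\neq\{0\}\). So there are arbitrarily short \(v\neq0\) such that, for some \(n\), the vector \(L^nv\) is a period of \(\sub^nP\) on \(L^nB_1\). Thus \(\Omega\) is not repulsive.

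Suppose that \(\sub\) is injective. We claim that there is some \(R\) such that, for \(P,Q\in\Omega\), if \(P\approx_1Q\) on \(B_R\) then \(P[0]=Q[0]\). Otherwise there are \(P_n\approx_1Q_n\) on \(B_n\), and tiles \(s_n\in P_n\setminus Q_n\) containing \(0\). Along a subsequence \(P_n\), \(Q_n\) and \(s_n\) converge. The limits of \(P_n\) and \(Q_n\) have the same image, so are equal. Hence \(\gamma_ns_n\in Q_n\) for some \(\gamma_n\) with \(0<\|\gamma_n\|\to0\). For \(t_n\in\sub(s_n)\) and large \(n\), both \(t_n\) and \(\alpha(\gamma_n)t_n\) then belong to \(\sub P_n\), contradicting \eqref{eq:tile}.

Applying the claim to translates of \(\sub^kP\) and \(\sub^kQ\), we see that \(P\approx_{k+1}Q\) on \(D+L^{-k}B_R\) implies \(P\approx_kQ\) on \(D\). So, with \(r=1+R\sum_{k\geq0}\lambda^{-k}\), if \(P\approx Q\) on \(B_r\) then \(P=Q\) on \(B_1\).

Choose \(q\) with \(L^qB_1\supseteq B_r\). By \eqref{eq:tile}, there is some \(\epsilon>0\) such that no non-zero vector of \(L^qB_\epsilon\) is a period of a tiling on \(B_1\). Let \(v\in L^nB_\epsilon\) be a period of \(P\in\Omega\) on \(L^nB_1\). If \(n\leq q\), then \(v=0\). Otherwise, write \(P=\sub^{n-q}P'\) with \(P'\in\Omega\). Then \(L^{q-n}v\) is an eventual period of \(P'\) on \(B_r\), so a period on \(B_1\), and again \(v=0\).
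\end{proof}

\subsection{Periodic tilings from loose tiles}

A loose tile gives short periods of large patches. Under translational FLC these become global periods, because a large patch contains all small ones \cite{Sol98,Wal25}. Here that argument is not available. Instead, we prove a form of FLC along the slip space.

\begin{proposition}\label{prop:periodic}
Assume \eqref{eq:cases}, and let \(t\) be a loose recurrent tile. Then, for some \(p\geq1\), there is a periodic tiling \(Q\) containing a copy of \(\sub^{pn}(t)\) for every \(n\).
\end{proposition}

We first construct \(Q\). By recurrence there are \(p\geq1\) and \(g\in G\) with \(gt\in\sub^p(t)\) and \(L^{-p}gt\subset t^\circ\). Translate \(t\) so that the fixed point of \(L^{-p}g\) is the origin. Then \(0\in t^\circ\) and \(\dot gt\in\sub^p(t)\). The map \(\dot g^{-1}\sub^p\) is a stone inflation, whose expansion \(\dot g^{-1}L^p\) normalises \(K\) and expands our norm. Its powers differ from those of \(\sub^p\) by elements of \(K\), so it has the same eventual symmetries. Also \(t\) remains recurrent for it, since a closed walk in the graph of tile types may be repeated \(p\) times.

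Until the end of this subsection, we write \(\sub\) and \(L\) for this new inflation and its expansion. Then \(t\in\sub(t)\), and \(Q\coloneqq\bigcup_n\sub^n(t)\) is a tiling with \(\sub Q=Q\). We must show that it is periodic.

Let \(W\coloneqq W(t)\neq\{0\}\). Applying \eqref{eq:W} to a small ball about \(0\) gives \(LW=W\). Every domain is mapped well inside \(t\) by some \(L^{-n}\), so
\begin{equation}\label{eq:constant}
W(Q,D)=W\text{ for every domain }D,\qquad\text{and}\qquad\dot gW=W\text{ whenever }s,gs\in Q .
\end{equation}
As \(\sub Q=Q\), the hypothesis of Lemma \ref{lem:tube} holds for \(Q\) and \(W\). If \(W=E\) then \(Q\) is periodic, so assume that \(W\neq E\). The periods of \(Q\) on \(W+B_1\) that lie in \(W\) form a lattice \(\Lambda\) of \(W\), and \(L\Lambda\subseteq\Lambda\). Let \(W_\Q\) be its rational span, so that \(LW_\Q=W_\Q\).

\begin{lemma}\label{lem:rational}
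For every domain \(D\), the set \(\Pi(Q,D)\cap W_\Q\) is dense in \(W\), and all sufficiently short elements of \(\Pi(Q,D)\) lie in \(W_\Q\).
\end{lemma}

\begin{proof}
Let \(r\geq1\) satisfy \(D\subseteq B_{r/2}\). Take a basis of \(W\) consisting of very short eventual periods of \(Q\) on \(B_{2r}\), generating a lattice \(\Gamma\). By Lemma \ref{lem:tube}, \(L^n\Gamma\subseteq\Lambda\) for large \(n\), so \(\Gamma\subset W_\Q\). By Lemma \ref{lem:FW}(1), for large \(n\) the function \(f(x)\coloneqq Q[L^nx]\) takes equal values at points of \(B_r\) that are congruent modulo \(\Gamma\). So \(\Gamma\cap B_{r/2}\subseteq\Pi(Q,D)\). Since \(r\) may be arbitrarily large and the basis arbitrarily short, density follows.

Now let \(B(x,3\delta)\subseteq D\) and \(v\in\Pi(Q,D)\cap W\cap B_\delta\). Take the basis in \(B_{\delta/d}\), and \(n\) so large that also \(v\in\Pi_n(Q,D)\). Choose \(u_k\in(kv+\Gamma)\cap B_\delta\), with \(u_0=0\). Then
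\[
f(x-u_{k+1})=f(x-u_k-v)=f(x-u_k),
\]
so \(f(x-u_k)=f(x)\) for all \(k\geq0\). If \(s\in Q\) contains \(L^nx\), then all the tiles \(s-L^nu_k\) belong to \(Q\). By local finiteness two of the \(u_k\) coincide, so \(v\in W_\Q\).
\end{proof}

Let \(K_0\) be the group of elements of \(K\) fixing \(W\) pointwise, and \(G_0\coloneqq E\rtimes K_0\). Both are normalised by \(L\). The next lemma is the only place where \eqref{eq:cases} is used.

\begin{lemma}\label{lem:orientations}
The tiles of \(Q\) lie in finitely many \(G_0\)-orbits.
\end{lemma}

\begin{proof}
By \eqref{eq:constant}, it suffices to show that, for each \(s\in Q\), the set \(\{\dot g|_W\mid gs\in Q\}\) of orthogonal maps of \(W\) is finite. This is clear if \(K\) is finite or \(\dim W=1\), which includes the case \(d\leq2\). So let the tiles be polyhedral.

We first bound, uniformly in \(x\), the number of tiles of \(Q\) meeting \(x+W\), counted modulo translation by \(W\). Let \(t_1,\dots,t_q\in Q\) represent the \(G\)-orbits of tiles of \(Q\). By Proposition \ref{prop:translations} and \eqref{eq:constant}, there is some \(\epsilon>0\) such that, if \(t_i\) is compatible with \(gt_i\) and \(\|g\|<\epsilon\), then \(g\in W\). Each tile of \(Q\) meeting \(x+W\) has the form \(ht_i+x+w\), with \(w\in W\) and \(h\) in a fixed compact subset of \(G\).

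Suppose that \(s=ht_i+x+w\) and \(s'=h't_i+x+w'\) lie in \(Q\), with \(\|h^{-1}h'\|<\epsilon\). By Lemma \ref{lem:rational}, there are \(u\in\Pi(Q,s^\circ)\cap W\) arbitrarily close to \(w-w'\). The pair \((s,s'+u)\) is compatible, and for \(u\) close enough it is a copy of a pair \((t_i,gt_i)\) with \(\|g\|<\epsilon\). Since \(\dot hW=W\), it follows that \(s'\) is a translate of \(s\) by an element of \(W\). Compactness now gives the bound.

Call \(z\) a \textbf{facet point} of a polyhedral set if the set coincides with a half-space near \(z\). If the linear hyperplane \(F\) parallel to its boundary does not contain \(W\), call the hyperplane \(F\cap W\) of \(W\) the \textbf{trace} at \(z\). Let \(N(s)\) be the finite set of traces of a tile \(s\). As \(s\) is bounded, the normals to these traces span \(W\). Also \(N(gs)=\dot gN(s)\) when \(\dot gW=W\). So it suffices to prove that \(\bigcup_{s\in Q}N(s)\) is finite.

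Let \(N_x\) be the set of traces of tiles of \(Q\) at facet points in \(x+W\). By the above, \(\#N_x\) is bounded. By transversality, \(N_x\subseteq N_y\) for all \(y\) near \(x\). Choose \(x\) with \(\#N_x\) maximal, so that \(N_y=N_x\) for all \(y\) in a ball \(O\) about \(x\).

Fix \(n\). For \(s\in Q\), each facet point of \(L^ns\) is a limit of facet points of tiles of \(\sub^n(s)\subset Q\) with the same bounding hyperplane. So each element of \(L^nN_x\) belongs to \(N_y\) for a dense open set of \(y\in L^nO\). By maximality, \(N_y=L^nN_x\) for a dense set of such \(y\), and hence \(N_y\subseteq L^nN_x\) for all \(y\in L^nO\).

By recurrence of \(t\), any finite set \(S\subset Q\) has a copy \(gS\subset Q\) lying inside some \(L^nO\). Since \(\dot gW=W\), the tiles of \(S\) have at most \(\#N_x\) traces in total. So the same holds for \(Q\).
\end{proof}

Let \(\pi\coloneqq\int_{K_0}k\,dk\), for the Haar probability measure. This linear map commutes with \(L\), is the identity on \(W\), and satisfies \(\pi k=\pi\) for \(k\in K_0\). For a tile \(s\), let \(\chi(s)\) be the image under \(\pi\) of its centroid. Then
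\begin{equation}\label{eq:chi}
\chi(gs)=\chi(s)+\pi(g(0))\qquad\text{for }g\in G_0 .
\end{equation}

\begin{lemma}\label{lem:module}
There is a subgroup \(M\leqslant E\), containing \(\chi(s)\) for all \(s\in Q\), such that \(M\cap W_\Q\) is discrete.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orientations} and \eqref{eq:chi}, the vectors \(\chi(s')-L\chi(s)\), for \(s\in Q\) and \(s'\in\sub(s)\), form a finite set. Let \(M\) be the \(\Z[L]\)-module generated by these and \(\chi(t)\). By induction on \(n\), it contains \(\chi(s)\) for all \(s\in\sub^n(t)\). The ring \(\Z[L]\) is Noetherian, so the submodule \(M\cap W_\Q\) is finitely generated. Its generators lie in \(N^{-1}\Lambda\) for some \(N\in\N\). Since \(L\Lambda\subseteq\Lambda\), we obtain \(M\cap W_\Q\subseteq N^{-1}\Lambda\).
\end{proof}

Call a pair of tiles \((a,b)\) a \textbf{link} if \(a\) overlaps \(b+w\) for some \(w\in W\cap B_1\).

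\begin{lemma}\label{lem:links}
The links formed by tiles of \(Q\) lie in finitely many \(G_0\)-orbits.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:orientations} there are a tile \(a\in Q\), elements \(f_n\in G_0\) and pairwise distinct tiles \(c_n\), such that \((a,c_n)\) is a link in \(Q_n\coloneqq f_nQ\). Pass to a subsequence with \(Q_n\to Q_\infty\).

Let \(b\in Q_\infty\) form a link \((a,b)\), with vector \(w\), and take \(b_n\in Q_n\) with \(b_n\to b\). Since \(\dot f_n\) fixes \(W\) pointwise, Lemma \ref{lem:rational} provides \(w_n\in\Pi(Q_n,a^\circ)\cap W_\Q\) with \(w_n\to w\). So \(a\) is compatible with \(b_n+w_n\), which we may write as \(\gamma_n(b+w)\) with \(\|\gamma_n\|\to0\). By Lemma \ref{lem:overlap}, applied to \(a\in Q\), and Lemma \ref{lem:rational}, we have \(\gamma_m\gamma_n^{-1}\in W_\Q\) for large \(m\) and \(n\). Hence \(b_m=b_n+u_{m,n}\), where \(u_{m,n}\in W_\Q\) tends to \(0\). By \eqref{eq:chi},
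\[
\chi(b_n)-\chi(a)=\chi(f_n^{-1}b_n)-\chi(f_n^{-1}a)\in M ,
\]
so \(u_{m,n}=\chi(b_m)-\chi(b_n)\in M\cap W_\Q\). By Lemma \ref{lem:module}, \(b_n\) is eventually constant. That is, \(b\in Q_n\) for large \(n\).

There are finitely many such \(b\), and they cover the open set \(a^\circ+(W\cap B_1)\), which meets \(c_n^\circ\). So \(c_n\) is one of them for all large \(n\), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Choose \(r\) such that every link of \(Q\) is in the \(G_0\)-orbit of a link of \(Q\) lying inside \(B_r\). Choose \(m\) and a non-zero \(v\in\Pi_m(Q,B_r)\cap W\cap B_1\). Suppose that \(a,b\in Q\) and that \(a\) overlaps \(b+v\). Then \((a,b)=g(a',b')\), with \(g\in G_0\) and \(a',b'\in Q\) inside \(B_r\). The tiles \(a'\) and \(b'+v\) are \(m\)-compatible, and \(g\) commutes with translation by \(v\). So \(a\) and \(b+v\) are \(m\)-compatible. As this holds for all such pairs, \(\sub^mQ=\sub^m(Q+v)\), that is, \(Q=Q+L^mv\).
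\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

We return to the original \(\sub\). The first assertion is Proposition \ref{prop:repulsive}. It shows in particular that, if \(\sub\) is injective on \(\Omega\), then \(\Omega\) has no periodic tiling. It remains to prove the last assertion, which implies the converse.

Assume \eqref{eq:cases}, and suppose that \(P\in\Omega\) has two pre-images. By Proposition \ref{prop:loose}, there is a loose recurrent tile \(t\) such that \(P\) contains a copy of \(\sub^n(t)\) for infinitely many \(n\). Let \(p\) and \(Q\) be as in Proposition \ref{prop:periodic}. Infinitely many of these \(n\) have the same residue \(r\) modulo \(p\), and the corresponding supertiles have copies in \(\sub^rQ\), which has a period \(v\neq0\). So there are points \(x_k\) such that \(P-x_k\) has a period of length \(|v|\) on \(B_k\). Any limit point of these translates is periodic. \qed

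\section{Examples}\label{sec:examples}

\subsection{An aperiodic substitution that is not recognisable}

The tilings below are stacks of periodic layers, turned against each other through an irrational angle. They share this feature with the Schmitt--Conway--Danzer tilings (see \cite{BG13}). As in the pseudo-substitution reported in \cite{HRS05}, the relative orientations are dense in \(SO(2)\).

\begin{theorem}\label{thm:C}
There is a primitive stone inflation in \(\R^3\), with \(L=10I\) and a single connected prototile up to rigid motion, whose tiling space has FLC up to rigid motion and contains no periodic tiling, but on which substitution is not injective.
\end{theorem}

\begin{proof}
Let \(E=\C\times\R\) and \(K=SO(3)\). Complex numbers act, by addition or multiplication, on the first coordinate. Put
\[
\rho\coloneqq\frac{2+i}{2-i}=\frac{3+4i}5 .
\]
For \(j\in\{0,\dots,9\}\), let \(\rho_j\coloneqq\rho\) if \(j=1\), and \(\rho_j\coloneqq1\) otherwise. Since \(5=\rho(3-4i)\), we have \(5\Z[i]\subset\rho_j\Z[i]\). So \(F_j\coloneqq\rho_j\Z[i]\cap[-5,5)^2\) is a set of coset representatives for \(10\Z[i]\) in \(\rho_j\Z[i]\). Let \(T\) be the unique non-empty compact set with
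\begin{equation}\label{eq:IFS}
10\cdot T=\bigcup_{j=0}^9\ \bigcup_{u\in F_j}\bigl(\rho_jT+(u,j)\bigr),
\end{equation}
where the left-hand side is scaled in all three coordinates. Since \(4/5+5\sqrt2<8\), we have \(T\subseteq\{|z|\leq4/5\}\times[0,1]\).

\emph{The tile.} Call any copy of the family \(\{T+u\mid u\in\Z[i]\}\) a \textbf{layer}. Inflating this family and subdividing by \eqref{eq:IFS} gives a stack of ten layers, the \(j\)th turned by \(\rho_j\), with each member arising exactly once. The same calculation shows that the set operator defining \(T\) preserves the property \(Y+\Z[i]=\C\times[0,1]\) of a compact set \(Y\). Iterating from a cube and taking the Hausdorff limit gives \(T+\Z[i]=\C\times[0,1]\).

The \textbf{core} \(\{|z|<1/5\}\times(0,1)\) meets no \(T+u\) with \(u\neq0\), so it lies in \(T\). As \(T\) is a union of arbitrarily small similar images of itself, it is the closure of its interior. Suppose that \(T\) overlaps \(T+u\), with \(0\neq u\in\Z[i]\). After enough subdivisions, some piece of \(T\) lies inside \(T+u\), so its core meets a piece of \(T+u\). But these are different members of a stack of layers, which is impossible.

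So \eqref{eq:IFS} defines a stone inflation \(\sub\), where we mark \(T\) so that its stabiliser is trivial. It is primitive, having only one prototile.

\emph{Connectedness.} The attractor of finitely many contractions is connected if the intersection graph of its first-level pieces is connected \cite{Hat85}. We have \(\{0\}\times[0,1]\subset T\), so the pieces in \eqref{eq:IFS} with \(u=0\) form a connected chain. The segment \([0,1]\times\{1/2\}\) is covered by \(T\) and \(T+1\) alone, and meets both, so these sets intersect. Similarly \(T\) meets \(T+i\). It therefore suffices to join each \(u\in F_j\) to \(0\) within \(F_j\), by steps \(\pm\rho_j\) and \(\pm i\rho_j\).

This is clear for \(j\neq1\). For \(j=1\) there is one step in each open quadrant, with coordinates of modulus \(3/5\) and \(4/5\). From \(u=x+iy\neq0\), take a step whose signs are opposite to those of \(x\) and \(y\). It stays in the square, and decreases \(|u|^2\) by at least \(\frac65(|x|+|y|)-1>0\). So \(T\) is connected.

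\emph{Two tilings with the same image.} Define \(e\colon\Z\to\Z_{\geq0}\) by letting \(e(y)\) be the number of digits equal to \(1\) in the \(10\)-adic expansion of \(y\). Thus \(\rho^{e(10y+j)}=\rho^{e(y)}\rho_j\). Put
\begin{align*}
U&\coloneqq\{\rho^{e(y)}(T+u)+(0,y)\mid u\in\Z[i],\ y\in\Z\},\\
V&\coloneqq\{\rho^{e(y)}(T+u+\tfrac12)+(0,y)\mid u\in\Z[i],\ y\in\Z\}.
\end{align*}
These are distinct tilings. We have \(\sub U=U\), and also \(\sub V=U\), because \(5\in\rho_j\Z[i]\).

The tiles \(T\) and \(T-(0,1)\) of \(U\) cover a neighbourhood of the origin, and a translate of this pair lies in \(\sub(T)\). So every finite subset of \(U\) lies in a supertile, and \(\Omega_\sub\) is the closure of the set of copies of \(U\). For \(0\leq k\leq n\) we have \(5^n\rho^{-k}=5^{n-k}(3-4i)^k\in1+2\Z[i]\). So \(U+5^n/2\) agrees with \(V\) in every layer with \(e(y)\leq n\). Hence \(V\in\Omega_\sub\), and \(\sub\) is not injective on \(\Omega_\sub\).

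\emph{Finite local complexity.} Adding \(1\) to \(y\) turns trailing nines into zeros and changes at most one further digit, so \(|e(y+1)-e(y)|\leq1\). Up to rigid motion, \(U\) therefore has finitely many stacks of \(n\) consecutive layers. Each is invariant under a horizontal lattice, as the lattices \(\rho^k\Z[i]\) are commensurate. So \(U\), and hence \(\Omega_\sub\), has FLC up to rigid motion.

\emph{Aperiodicity.} Let \((v,h)\) be a period of \(U\). Then \(h\in\Z\) and, since \(\rho\) is not a root of unity, \(e(y+h)=e(y)\) for all \(y\). As \(e\) is unbounded, \(h=0\). Then \(v\in\Z[i]\cap\rho^k\Z[i]=(2+i)^k\Z[i]\) for all \(k\geq0\), so \(v=0\). Thus \(U\) is non-periodic. As in the proof of Corollary \ref{cor:primitive}, so is every element of \(\Omega_\sub\).
\end{proof}

The example meets the remaining standing assumptions of \cite{HRS05} as well. The supertile \(\sub(T)\) contains a translate of \(T\). And \(\partial T\) has volume zero: for large \(n\) it is covered by the boundaries of fewer than \(1000^n\) pieces, each similar to \(T\) with ratio \(10^{-n}\). In terms of Theorem \ref{thm:A}(2), the subspace \(W\) is the horizontal plane, and \(w_R=5^n/2\) for large \(n\).

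\subsection{Fault lines}

Under translational FLC, every non-periodic pattern has a unique pre-image. This was asked by Cortez and Solomyak \cite{CS11} and proved by Walton \cite{Wal25}. It fails once fault lines are allowed, which is why Theorem \ref{thm:B} refers to the orbit closure.

\begin{example}[Non-periodic tilings with several pre-images]\label{exp:fault}
Let \(d=2\), let \(K\) be trivial and \(L=3I\). Choose \(\xi\in(0,1)\) such that \((3^n\xi)_n\) is dense modulo \(1\). There are four prototiles, all rectangles of height \(1\): a black and a white unit square, a grey tile of width \(\xi\), and a red tile of width \(2+\xi\). Each of the first three substitutes to nine translates of itself.

The inflated red tile is cut into a \(3\times3\) array of cells of its original size. The central cell is a red tile. From left to right, the bottom left cell is filled by a black, a white and a grey tile, and every other cell by a grey tile and two white tiles. Iterating on a red tile centred at the origin gives a fixed tiling. Let \(\Omega\) be its orbit closure, so that \(\sub\Omega=\Omega\).

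For \(s\in\R/\Z\), let \(P_s\) be the following tiling by unit squares. The lower half-plane carries the standard grid, coloured black to the left of the origin and white to the right. The upper half-plane carries a white grid, shifted horizontally by \(s\). Then \(\sub P_s=P_{3s}\).

Near the top right corner of its black square, the substituted red tile agrees with \(P_\xi\) near the origin. So the fixed tiling contains translates of ever larger central parts of the tilings \(P_{3^n\xi}\), and \(\Omega\) contains every \(P_s\). The corner of the black quadrant marks the origin, so these tilings are non-periodic and no two are translates. Yet \(P_s\) has the three pre-images \(P_{(s+j)/3}\), for \(j=0,1,2\).
\end{example}

\end{document}
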